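\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\newenvironment{proof}{\noindent {\sc Proof}.}{\phantom{a} \hfill $\Box$ \bigskip}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{A complete solution to the directed Oberwolfach problem \\
for complete symmetric equipartite digraphs \\ and uniform-length cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{n[m]}^*$ be the complete symmetric equipartite digraph with $n \ge 2$ parts of size $m$, and let $t \ge 2$. We prove that $K_{n[m]}^*$ has a resolvable decomposition into directed $t$-cycles if and only if $t|mn$, $t$ is even when $n=2$, and $(m,n,t)$ is none of $(1,4,4)$, $(1,6,3)$, and $(1,6,6)$. This confirms a conjecture of Franceti\'{c} and \v{S}ajna, and includes the cases with $t=3$ that were left open by Bennett, Wei, and Zhu in 1997. We also solve the problem for every multiple $\lambda K_{n[m]}^*$.
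\end{abstract}

\section{Introduction}

In Ringel's Oberwolfach problem, an odd number $n$ of guests are to dine repeatedly at round tables of prescribed sizes, in such a way that any two of them are neighbours at exactly one meal. Equivalently, $K_n$ is to be decomposed into copies of a given 2-factor. The problem is settled for tables of equal size \cite{ASSW} and for all sufficiently large $n$ \cite{GloJoo}; see \cite{BDT} for a survey. If the guests come in $n$ delegations of size $m$, and only members of different delegations are to meet, then the host graph is the complete equipartite graph $K_{n[m]}$. For tables of equal size, this version was solved by Liu \cite{Liu}.

The directed Oberwolfach problem \cite{BurSaj} distinguishes left neighbours from right neighbours, so that the host is the complete symmetric digraph $K_n^*$. For recent progress on tables of different sizes, see \cite{BurDanLac} and the references therein. For tables of equal size, the answer is the combined work of many authors.

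\begin{theo}{\rm \cite{AdaBry,BenZha,BerGerSot,BurFraSaj,BurSaj,Lac,Til}}\label{thm:Kn}
For $n,t \ge 2$, the digraph $K_n^*$ has a resolvable decomposition into directed $t$-cycles if and only if $t|n$ and $(n,t) \not\in \{(4,4),(6,3),(6,6)\}$.
\end{theo}

Franceti\'{c} and \v{S}ajna \cite{FraSaj} combined the two variants. Their host is the complete symmetric equipartite digraph $K_{n[m]}^*$, and they posed the following question.

\begin{problem}\label{prob}{\rm
For which $m$, $n$, and $t$ does $K_{n[m]}^*$ have a resolvable decomposition into directed $t$-cycles?}
\end{problem}

The case $t=3$ had been studied earlier by Bennett, Wei, and Zhu, in the language of Mendelsohn triple systems with holes.

\begin{theo}{\rm \cite{BenWeiZhu}}\label{thm:BWZ}
Let $m \ge 2$, $n \ge 3$, and $3|mn$. If $n \ne 6$, or if $m$ has a prime divisor less than $17$, then $K_{n[m]}^*$ has a resolvable decomposition into directed $3$-cycles.
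\end{theo}

To our knowledge, the strongest result on Problem~\ref{prob} to date is the following.

\begin{theo}{\rm \cite[Theorem 1.5 and Corollary 9.2]{FraSaj}}\label{thm:FS}
Let $m,n,t \ge 2$ be such that $t|mn$, and $t$ is even if $n=2$. Put $g=\gcd(n,t)$. Then $K_{n[m]}^*$ has a resolvable decomposition into directed $t$-cycles in each of these cases:
\begin{enumerate}[(i)]
\item $m(n-1)$ is even;
\item $g \not\in \{1,3\}$;
\item $g=1$, and $n$ is divisible by $4$ or by $6$;
\item $g=3$, and either $(n,t) \ne (6,3)$ or $m$ has a prime divisor $p \le 37$.
\end{enumerate}
\end{theo}

Franceti\'{c} and \v{S}ajna conjectured that conditions (i)--(iv) can be dropped \cite[Conjecture 10.1]{FraSaj}. They reduced the conjecture to two infinite families of triples $(m,n,t)$, namely, $(t,2p,t)$ for primes $p \ge 5$ and $t \ge 3$, and $(m,6,3)$ for primes $m \ge 41$. We settle both families, and so prove the conjecture.

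\begin{theo}\label{thm:main}
Let $m \ge 1$ and $n,t \ge 2$. Then $K_{n[m]}^*$ has a resolvable decomposition into directed $t$-cycles if and only if $t|mn$, $t$ is even when $n=2$, and
$$(m,n,t) \not\in \{(1,4,4),(1,6,3),(1,6,6)\}.$$
\end{theo}

With little extra work, we obtain the answer for the multidigraph $\lambda K_{n[m]}^*$, in which every arc is repeated $\lambda$ times.

\begin{cor}\label{cor:lambda}
Let $\lambda,m \ge 1$ and $n,t \ge 2$. Then $\lambda K_{n[m]}^*$ has a resolvable decomposition into directed $t$-cycles if and only if $t|mn$, $t$ is even when $n=2$, and neither of the following holds:
\begin{enumerate}[(a)]
\item $\lambda$ is odd and $(m,n,t) \in \{(1,4,4),(1,6,3)\}$;
\item $\lambda=1$ and $(m,n,t)=(1,6,6)$.
\end{enumerate}
\end{cor}

We view $K_{n[m]}^*$ as a tensor product, and use induction on the order of one factor for the first family, and of the other factor for the second. The inductive step is a frame construction of the classical kind. The new work lies in its ingredients, all of which are explicit and can be checked by hand.

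Section 2 fixes the terminology, and Section 3 describes the recursive construction. The two families are treated in Sections 4 and 5, respectively. In Section 6 we assemble the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:lambda}.

\section{Prerequisites}

For a graph $G$, we write $\chi(G)$ for its chromatic number, and $G^*$ for the digraph obtained by replacing each edge with two opposite arcs. The digraph $K_m^\circ$ is $K_m^*$ with a loop added at every vertex. We take $\ZZ_t$ as the vertex set of both $K_t^\circ$ and the directed $t$-cycle $\vec{C}_t$, the arcs of the latter being $(i,i+1)$. A digraph is {\em $r$-regular} if all its indegrees and outdegrees equal $r$, where a loop contributes one to each.

A {\em decomposition} of a digraph is a collection of subdigraphs whose arc sets partition its arc set. A {\em $\vec{C}_t$-factor} is a spanning subdigraph whose components are directed $t$-cycles, and a {\em $\vec{C}_t$-factorization} is a decomposition into $\vec{C}_t$-factors. This is the same thing as a resolvable decomposition into directed $t$-cycles. A $\vec{C}_t$-factorization of an $r$-regular digraph has exactly $r$ factors.

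The {\em tensor product} $D_1 \times D_2$ has vertex set $V(D_1) \times V(D_2)$, and has an arc from $(u_1,u_2)$ to $(v_1,v_2)$ exactly when $(u_1,v_1)$ is an arc of $D_1$ and $(u_2,v_2)$ is an arc of $D_2$. A decomposition of either factor induces a decomposition of the product. We have
$$K_{n[m]}^* \cong K_n^* \times K_m^\circ \cong K_m^\circ \times K_n^*.$$

Let $D$ be an $r$-regular digraph, possibly with loops. A {\em $\vec{C}_t$-frame} of $K_k^* \times D$ is a decomposition into subdigraphs $F_{x,i}$, for $x \in V(K_k^*)$ and $1 \le i \le r$, such that $F_{x,i}$ is a disjoint union of directed $t$-cycles with vertex set $(V(K_k^*)-\{x\}) \times V(D)$. We say that $F_{x,i}$ {\em misses} $x$.

A {\em $\{4,5\}$-GDD} (group divisible design) {\em of order $v$} consists of a set of $v$ points, a partition of this set into {\em groups}, and a collection of subsets of size 4 or 5, called {\em blocks}. Two points from different groups must lie in exactly one block, and two points from the same group in none.

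Besides Theorems~\ref{thm:Kn}, \ref{thm:BWZ}, and~\ref{thm:FS}, we use one more result from the literature.\footnote{Statements from \cite{FraSaj} are numbered as in its arXiv version. There, the proof of Lemma 7.1(b), which is part of Theorem~\ref{thm:FS}(ii), modifies the path $Q_1$ in two incompatible ways when $p=5$. In the notation of that proof, the construction goes through with the cycle $C_0$ and the paths $v_0v_4v_9$, $v_2v_3v_{13}$, and $v_{12}v_{11}v_7$.}

\begin{lemma}{\rm \cite[Corollary 4.2]{FraSaj}}\label{lem:blow}
Let $t \ge 3$, and let $s \ge 1$ be odd. If $K_{n[m]}^*$ has a $\vec{C}_t$-factorization, then $K_{n[sm]}^*$ has both a $\vec{C}_t$-factorization and a $\vec{C}_{st}$-factorization.
\end{lemma}

\section{A recursive construction}

The methods of this section are standard in design theory: we truncate a transversal design, place a frame on each block, and fill in the holes. See \cite{Handbook}, and see \cite{Sti} for frames. Frames of directed 3-cycles also appear in \cite{BenWeiZhu}. We give the proofs in the form that we need.

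\begin{lemma}\label{lem:GDD}
If $v \in \{21,25\}$ or $v \ge 30$, then there exists a $\{4,5\}$-GDD of order $v$ in which every group has at least $2$ and at most $v-1$ points.
\end{lemma}

\begin{proof}
For $v=21$, take a Kirkman triple system on 15 points, which has seven parallel classes. For $i=1,\ldots,6$, adjoin a new point $z_i$ to every triple of the $i$-th class to form the blocks. The groups are $\{z_1,\ldots,z_6\}$ and the five triples of the seventh class.

Now let $Q=\{8,9,16\} \cup \{q \ge 5: \gcd(q,6)=1\}$. For each $q \in Q$, there is a commutative ring $R$ of order $q$ with elements $a_1,\ldots,a_4$ whose pairwise differences are invertible. Indeed, take four distinct elements of $\FF_q$ if $q \in \{8,9,16\}$, and take $0,1,2,3 \in \ZZ_q$ otherwise. Choose $Y \subseteq R$ with $|Y| \ge 2$. Let the groups be $\{i\} \times R$, for $1 \le i \le 4$, and $\{5\} \times Y$. For all $x,y \in R$, form the block
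$$\{(i,x+a_iy): 1 \le i \le 4\},$$
adjoining the point $(5,y)$ if $y \in Y$. Two points from different groups determine $x$ and $y$ uniquely. Thus we obtain a suitable GDD of every order in the interval $[4q+2,5q]$.

The value $q=5$ covers $v=25$. The values $q=7,8,9,11,13,16,17$ give the intervals
$$[30,35],\ [34,40],\ [38,45],\ [46,55],\ [54,65],\ [66,80],\ [70,85].$$
If $q \ge 17$ and $q'$ is the next element of $Q$, then $q' \le q+4$, and so $4q'+2 \le 5q+1$. Hence the intervals cover all integers $v \ge 30$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $D$ be a regular digraph such that $K_4^* \times D$ and $K_5^* \times D$ have $\vec{C}_t$-frames. Suppose there exists a $\{4,5\}$-GDD of order $v$ with groups $X_1,\ldots,X_h$, and let $v_j=|X_j|$.
\begin{enumerate}[(a)]
\item If $K_{v_j+1}^* \times D$ has a $\vec{C}_t$-factorization for every $j$, then so does $K_{v+1}^* \times D$.
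\item If $K_{v_j}^\circ \times D$ has a $\vec{C}_t$-factorization for every $j$, then so does $K_v^\circ \times D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be $r$-regular, and let $X$ be the point set. For each block $B$, place a $\vec{C}_t$-frame $\{F_{x,i}^B: x \in B, 1 \le i \le r\}$ on the copy of $K_{|B|}^* \times D$ with vertex set $B \times V(D)$. For $x \in X$ and $1 \le i \le r$, let
$$F_{x,i}=\bigcup_{B \ni x} F_{x,i}^B.$$
If $x \in X_j$, then the sets $B-\{x\}$ with $B \ni x$ partition $X-X_j$. Hence $F_{x,i}$ is a disjoint union of directed $t$-cycles with vertex set $(X-X_j) \times V(D)$. There are $rv_j$ such digraphs for the group $X_j$. Taken over all groups, they use exactly once each arc of $K_v^* \times D$ whose ends have first coordinates in different groups.

In (a), let the vertex set of $K_{v+1}^*$ be $X \cup \{\infty\}$. The unused arcs split into copies $H_j$ of $K_{v_j+1}^* \times D$ on the sets $(X_j \cup \{\infty\}) \times V(D)$. In (b), they split into copies $H_j$ of $K_{v_j}^\circ \times D$ on the sets $X_j \times V(D)$. In either case $H_j$ is $rv_j$-regular, so its $\vec{C}_t$-factorization has $rv_j$ factors. Pair these factors with the $rv_j$ digraphs $F_{x,i}$ such that $x \in X_j$. The union of each pair is a $\vec{C}_t$-factor of the whole digraph, and these factors, over all $j$, form the required factorization.
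\end{proof}

\section{$\vec{C}_t$-factorization of $K_{n[t]}^*$ for a prime $t \ge 5$}

We shall apply Lemma~\ref{lem:fill}(a) with $D=K_t^\circ$. This requires two frames, and also direct constructions for $n=10$ and $n=14$. All of them come from the following observation.

\begin{lemma}\label{lem:shear}
Let $t$ be a prime, and $G$ a graph with $\chi(G) \le t$. Then $G^* \times K_t^\circ$ decomposes into $t$ spanning subdigraphs, each the image of $G^* \times \vec{C}_t$ under a permutation of $V(G) \times \ZZ_t$ that preserves first coordinates.
\end{lemma}

\begin{proof}
Let $c: V(G) \to \ZZ_t$ be a proper colouring. For $j \in \ZZ_t$, define the permutation
$$\sigma_j(u,i)=(u,\,i+jc(u)).$$
The digraph $\sigma_j(G^* \times \vec{C}_t)$ has an arc from $(u,a)$ to $(v,b)$ if and only if $uv$ is an edge of $G$ and
$$b-a=1+j\big(c(v)-c(u)\big).$$
For an edge $uv$, the element $c(v)-c(u)$ is invertible in $\ZZ_t$. Hence, for any $a,b \in \ZZ_t$, exactly one $j$ satisfies this equation.
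\end{proof}

\subsection{The frames}

\begin{lemma}\label{lem:frameA}
Let $t \ge 5$ be a prime, and $k \in \{4,5\}$. Then $K_k^* \times K_t^\circ$ has a $\vec{C}_t$-frame.
\end{lemma}

\begin{proof}
Let $V(K_k^*)=\FF_k$. Choose distinct nonzero elements $a,b,c \in \FF_k$, and let
$$(\alpha_0,\ldots,\alpha_{t-1})=(a,b,a,b,\ldots,a,b,c).$$
Thus $\alpha_i \ne \alpha_{i+1}$ for all $i \in \ZZ_t$. For $x,y \in \FF_k$ with $y \ne 0$, define the directed $t$-cycle
$$C_{x,y}=(x+\alpha_0y,0)\,(x+\alpha_1y,1) \ldots (x+\alpha_{t-1}y,t-1)\,(x+\alpha_0y,0).$$
For fixed $x$, the cycles $C_{x,y}$ partition the set $(\FF_k-\{x\}) \times \ZZ_t$, because every $\alpha_i$ is nonzero. If $u \ne v$ and $i \in \ZZ_t$, then the system $x+\alpha_iy=u$, $x+\alpha_{i+1}y=v$ has a unique solution, and this solution has $y \ne 0$. So each arc of $K_k^* \times \vec{C}_t$ lies in exactly one of the cycles, and we have a $\vec{C}_t$-frame of $K_k^* \times \vec{C}_t$.

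Since $\chi(K_k)=k \le t$, Lemma~\ref{lem:shear} applies. The images of this frame under the $t$ permutations form a $\vec{C}_t$-frame of $K_k^* \times K_t^\circ$.
\end{proof}

\subsection{Subcases $n=10$ and $n=14$}

\begin{lemma}\label{lem:lengthen}
Let $t$ be an odd prime, and $G$ a regular graph. Then $G^* \times K_t^\circ$ has a $\vec{C}_t$-factorization in each of the following cases:
\begin{enumerate}[(a)]
\item $\chi(G) \le t$, and $G^* \times \vec{C}_s$ has a $\vec{C}_s$-factorization for some odd $s$ with $3 \le s \le t$;
\item $G$ is a disjoint union of odd cycles, each of length at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ be $d$-regular. A directed $s$-cycle in $G^* \times \vec{C}_s$ meets each set $V(G) \times \{i\}$ exactly once. Hence a $\vec{C}_s$-factorization amounts to a family of permutations $\pi_{h,i}$ of $V(G)$, for $1 \le h \le d$ and $0 \le i \le s-1$, such that
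\begin{itemize}
\item for each $i$, the pairs $(u,\pi_{h,i}(u))$, over all $u$ and $h$, list each arc of $G^*$ exactly once; and
\item for each $h$, the composition $\pi_{h,s-1} \circ \cdots \circ \pi_{h,0}$ is the identity.
\end{itemize}
Here the $h$-th factor consists of the arcs from $(u,i)$ to $(\pi_{h,i}(u),i+1)$. Set $\pi_{h,s}=\pi_{h,0}$ and $\pi_{h,s+1}=\pi_{h,0}^{-1}$. Since $G^*$ is symmetric, both conditions now hold with $s+2$ in place of $s$. Repeating this step, we obtain a $\vec{C}_t$-factorization of $G^* \times \vec{C}_t$, and Lemma~\ref{lem:shear} gives the result.

(b) It suffices to treat each component, so let $G$ be an $s$-cycle, and let $\rho$ be its rotation by one step. The permutations $\pi_{1,i}=\rho$ and $\pi_{2,i}=\rho^{-1}$, for $0 \le i \le s-1$, satisfy the two conditions above. As $\chi(G)=3$, we may apply (a).
\end{proof}

Statement (b) also follows from the undirected factorizations of blown-up cycles due to Alspach, Schellenberg, Stinson, and Wagner \cite{ASSW}, who likewise lengthen cycles by going back and forth. The advantage of (a) is that it allows graphs of odd degree.

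To find suitable graphs of odd degree, we use a variant of the quasi-difference matrices familiar from the construction of orthogonal Latin squares \cite{Handbook}. Let $\Gamma$ be a finite abelian group, let $S \subseteq \Gamma-\{0\}$ satisfy $S=-S$, and let $U$ be a set of $|\Gamma|-|S|$ new vertices. Define the graph $G(\Gamma,S)$ on $\Gamma \cup U$ by joining $x,y \in \Gamma$ whenever $y-x \in S$, and joining every vertex of $U$ to every vertex of $\Gamma$. This graph is $|\Gamma|$-regular.

\begin{lemma}\label{lem:array}
Let $s \ge 3$. Suppose there is an array with rows indexed by $\ZZ_s$, with $|\Gamma|+|U|$ columns, and with entries in $\Gamma \cup \{\infty\}$, such that for every $i \in \ZZ_s$:
\begin{enumerate}[(1)]
\item row $i$ contains each element of $\Gamma$ exactly once;
\item no column has $\infty$ in both row $i$ and row $i+1$; and
\item subtracting row $i$ from row $i+1$, in the columns where both entries lie in $\Gamma$, yields a list of the elements of $S$, each occurring once.
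\end{enumerate}
Then $G(\Gamma,S)^* \times \vec{C}_s$ has a $\vec{C}_s$-factorization.
\end{lemma}

\begin{proof}
In each row, replace the $|U|$ symbols $\infty$ with the distinct elements of $U$. Read a column with entries $w_0,\ldots,w_{s-1}$ as the directed cycle $(w_0,0) \ldots (w_{s-1},s-1)(w_0,0)$. By (1)--(3), these cycles form a $\vec{C}_s$-factor $R$ of $G(\Gamma,S)^* \times \vec{C}_s$.

Let $\Gamma$ act on first coordinates by translation, fixing $U$ pointwise. Every orbit of arcs has length $|\Gamma|$. The arcs whose tails have second coordinate $i$ fall into the following orbits: for each $d \in S$, the arcs from $(x,i)$ to $(x+d,i+1)$ with $x \in \Gamma$; for each $w \in U$, the arcs leaving $(w,i)$; and for each $w \in U$, the arcs entering $(w,i+1)$. The factor $R$ contains exactly one arc from each orbit, so its translates form a $\vec{C}_s$-factorization.
\end{proof}

\begin{lemma}\label{lem:small}
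Let $t \ge 5$ be a prime, and $n \in \{10,14\}$. Then $K_{n[t]}^*$ has a $\vec{C}_t$-factorization.
\end{lemma}

\begin{proof}
It suffices to decompose $K_n$ into spanning subgraphs to which Lemma~\ref{lem:lengthen} applies.

\medskip

{\sc Case 1:} $n=10$. For $t=5$, the result holds by Theorem~\ref{thm:FS}(ii), so assume $t \ge 7$. Let $G=G(\ZZ_7,\{\pm 1,\pm 2\})$, so that $|U|=3$. The sets $\{0,3\}$, $\{1,4\}$, $\{2,5\}$, $\{6\}$, and $U$ are independent, and hence $\chi(G) \le 5$. The following array satisfies the conditions of Lemma~\ref{lem:array} with $s=3$. To the right of row $i$ we list the differences between rows $i+1$ and $i$, in order of appearance.
$$\begin{array}{cccccccccc|l}
0&1&3&6&\infty&\infty&\infty&2&4&5 & \ 1,\,-1,\,2,\,-2\\
1&0&5&4&2&3&6&\infty&\infty&\infty & \ 1,\,-1,\,2,\,-2\\
2&\infty&\infty&\infty&1&5&4&0&3&6 & \ {-2},\,2,\,1,\,-1
\end{array}$$
Thus Lemma~\ref{lem:lengthen}(a) applies to $G$. The complement of $G$ in $K_{10}$ consists of a 3-cycle on $U$ and a 7-cycle on $\ZZ_7$, so Lemma~\ref{lem:lengthen}(b) applies to it.

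\medskip

{\sc Case 2:} $n=14$. Write $ab$ for the element $(a,b)$ of $\ZZ_3^2$, and let $G=G(\ZZ_3^2,\{10,20,01,02\})$, so that $|U|=5$. Giving $ab$ the colour $a+b \in \ZZ_3$, and $U$ a fourth colour, we see that $\chi(G) \le 4$. The following array satisfies the conditions of Lemma~\ref{lem:array} with $s=5$.
$$\setlength{\arraycolsep}{4pt}
\begin{array}{cccccccccccccc|l}
00&01&10&02&\infty&\infty&11&21&\infty&\infty&\infty&20&22&12 & \ 10,20,01,02\\
10&21&11&01&00&22&\infty&\infty&02&12&20&\infty&\infty&\infty & \ 10,20,01,02\\
20&11&\infty&\infty&01&21&10&22&\infty&\infty&\infty&00&02&12 & \ 10,20,01,02\\
00&01&12&20&\infty&\infty&11&21&02&10&22&\infty&\infty&\infty & \ 01,10,20,02\\
01&\infty&\infty&\infty&20&22&\infty&\infty&12&00&21&10&02&11 & \ 02,10,20,01
\end{array}$$
Thus Lemma~\ref{lem:lengthen}(a) applies to $G$. The complement of $G$ in $K_{14}$ consists of a complete graph on $U$, which decomposes into two 5-cycles, and the edges on $\ZZ_3^2$ of differences $\pm 11$ and $\pm 12$. The edges of difference $\pm 11$ form three disjoint 3-cycles, as do those of difference $\pm 12$. Hence the complement decomposes into two 2-factors, each made up of one 5-cycle and three 3-cycles. Lemma~\ref{lem:lengthen}(b) applies to both.
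\end{proof}

\subsection{The general case}

\begin{prop}\label{pro:A}
Let $t \ge 5$ be a prime. Then $K_{n[t]}^*$ has a $\vec{C}_t$-factorization for all $n \ge 3$.
\end{prop}

\begin{proof}
We use induction on $n$. Since $\gcd(n,t) \in \{1,t\}$, Theorem~\ref{thm:FS} covers every $n$ that is odd, or divisible by 4, or divisible by 6. Lemma~\ref{lem:small} covers $n=10$ and $n=14$. For every other $n$, we have $n \in \{22,26\}$ or $n \ge 34$. Lemma~\ref{lem:GDD} then gives a $\{4,5\}$-GDD of order $n-1$ whose group sizes $v_j$ satisfy $3 \le v_j+1<n$. By the induction hypothesis, each $K_{v_j+1}^* \times K_t^\circ$ has a $\vec{C}_t$-factorization. By Lemmas~\ref{lem:frameA} and~\ref{lem:fill}(a), so does $K_n^* \times K_t^\circ \cong K_{n[t]}^*$.
\end{proof}

\section{$\vec{C}_3$-factorization of $K_{6[m]}^*$}

This time we apply Lemma~\ref{lem:fill}(b), with $D=K_6^*$. Since $D$ is 5-regular, a frame must contain five subdigraphs missing each vertex of the first factor.

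\begin{lemma}\label{lem:frame4}
The digraph $K_4^* \times K_6^*$ has a $\vec{C}_3$-frame.
\end{lemma}

\begin{proof}
Let $V(K_4^*)=\ZZ_2^2=\{0,\alpha,\beta,\gamma\}$ and $V(K_6^*)=\{a_i,b_i: i \in \ZZ_3\}$. The group $\ZZ_2^2 \times \ZZ_3$ acts on $K_4^* \times K_6^*$ by translating first coordinates and subscripts. Let $\rho$ be the element that fixes first coordinates and adds 1 to all subscripts.

For $x,y \in \{a,b\}$, we say that an arc from $(e,x_i)$ to $(f,y_{i+j})$ has {\em difference} $f-e$ and {\em type} $xyj$. There are three differences and ten types, namely,
$$aa1,\ aa2,\ bb1,\ bb2,\ ab0,\ ab1,\ ab2,\ ba0,\ ba1,\ ba2.$$
Two arcs lie in the same orbit if and only if they have the same difference and the same type, and every orbit has length 12.

Write $[u,v,w]^+$ for the directed 3-cycle $(\alpha,u)(\beta,v)(\gamma,w)(\alpha,u)$, and $[u,v,w]^-$ for its reverse. Such a cycle has one arc of each difference. The table below defines ten directed 3-cycles and gives the types of their arcs. For example, the column headed $\{\alpha,\beta\}$ refers to the arc, in either direction, whose ends have first coordinates $\alpha$ and $\beta$.
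$$\begin{array}{l|ccc}
 & \{\alpha,\beta\} & \{\beta,\gamma\} & \{\gamma,\alpha\}\\ \hline
T_1=[a_0,a_1,a_2]^+ & aa1&aa1&aa1\\
T_2=[b_2,a_2,a_0]^- & ab0&aa2&ba1\\
T_3=[a_1,b_0,b_1]^+ & ab2&bb1&ba0\\
T_4=[a_2,b_1,b_2]^- & ba1&bb2&ab0\\
T_5=[b_1,a_0,b_0]^+ & ba2&ab0&bb1\\
T_6=[b_0,b_2,a_1]^+ & bb2&ba2&ab2\\ \hline
T_7=[a_2,b_0,a_0]^+ & ab1&ba0&aa2\\
T_8=[b_0,a_0,b_1]^+ & ba0&ab1&bb2\\ \hline
T_9=[a_2,a_1,b_0]^+ & aa2&ab2&ba2\\
T_{10}=[b_1,b_2,a_0]^+ & bb1&ba1&ab1
\end{array}$$
Each column contains each type once. Therefore the images of $T_1,\ldots,T_{10}$ under the group decompose $K_4^* \times K_6^*$. Define
$$R_i=\rho^i(T_1 \cup \cdots \cup T_6) \ \ (i=0,1,2), \qquad
R_3=\bigcup_{i=0}^2 \rho^i(T_7 \cup T_8), \qquad
R_4=\bigcup_{i=0}^2 \rho^i(T_9 \cup T_{10}).$$
In each of the three positions, the entries of $T_1,\ldots,T_6$ are the six vertices of $K_6^*$. In each position, one of $T_7,T_8$ has the letter $a$ and the other has the letter $b$, and the same holds for $T_9,T_{10}$. Hence each of $R_0,\ldots,R_4$ is a disjoint union of directed 3-cycles with vertex set $\{\alpha,\beta,\gamma\} \times V(K_6^*)$. Their translates by $e \in \ZZ_2^2$ miss $e$, and the 20 translates form a $\vec{C}_3$-frame.
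\end{proof}

\begin{lemma}\label{lem:frame5}
The digraph $K_5^* \times K_6^*$ has a $\vec{C}_3$-frame.
\end{lemma}

\begin{proof}
Let $V(K_5^*)=\ZZ_5$ and $V(K_6^*)=\ZZ_5 \cup \{\infty\}$, where $\infty$ is fixed by all translations and by multiplication with nonzero elements. Define the directed 3-cycles
$$T_1=(1,0)(2,1)(3,3)(1,0) \qquad \mbox{and} \qquad T_2=(1,2)(4,1)(2,\infty)(1,2).$$
Let $R$ be the union of their images under the four maps $(x,y) \mapsto (\mu x,\mu y)$, for $\mu \in \ZZ_5-\{0\}$.

Under these maps, the 24 vertices $(x,y)$ with $x \ne 0$ fall into six orbits of length 4, one for each value of the ratio $y/x \in \ZZ_5 \cup \{\infty\}$. The vertices of $T_1$ have ratios $0,3,1$, and those of $T_2$ have ratios $2,4,\infty$. Hence $R$ is a disjoint union of directed 3-cycles with vertex set $(\ZZ_5-\{0\}) \times V(K_6^*)$.

Now let $\ZZ_5^2$ act by translation. The arcs of $K_5^* \times K_6^*$ fall into 24 orbits of length 25. The orbit of an arc with both ends in $\ZZ_5^2$ is determined by its difference $(d,e)$, where $d,e \ne 0$. The orbit of any other arc is determined by the difference $d \ne 0$ of the first coordinates, together with whether $\infty$ occurs in its head or in its tail.

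The arcs of $T_1 \cup T_2$ with both ends in $\ZZ_5^2$ have differences $(1,1)$, $(1,2)$, $(3,2)$, and $(3,4)$. The ratios $e/d$ are $1$, $2$, $4$, and $3$, so the multiples of these arcs represent each of the 16 orbits of the first kind once. The multiples of the two other arcs of $T_2$ represent each of the remaining 8 orbits once. Thus the 25 translates of $R$ decompose $K_5^* \times K_6^*$. For each $x \in \ZZ_5$, the five translates by elements $(x,y)$ miss $x$, so we have a $\vec{C}_3$-frame.
\end{proof}

\begin{prop}\label{pro:B}
The digraph $K_{6[m]}^*$ has a $\vec{C}_3$-factorization for all $m \ge 2$.
\end{prop}

\begin{proof}
We use induction on $m$. If $m \le 40$, then $m$ has a prime divisor $p \le 37$, and Theorem~\ref{thm:FS}(iv) applies. If $m \ge 41$, then Lemma~\ref{lem:GDD} gives a $\{4,5\}$-GDD of order $m$ whose group sizes $v_j$ satisfy $2 \le v_j<m$. By the induction hypothesis, each $K_{v_j}^\circ \times K_6^*$ has a $\vec{C}_3$-factorization. By Lemmas~\ref{lem:frame4}, \ref{lem:frame5}, and~\ref{lem:fill}(b), so does $K_m^\circ \times K_6^* \cong K_{6[m]}^*$.
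\end{proof}

\section{Proof of Theorem~\ref{thm:main} and conclusion}

We can now prove the main result, which we recall in the language of factorizations.

\begin{customthm}{\ref{thm:main}}
Let $m \ge 1$ and $n,t \ge 2$. Then $K_{n[m]}^*$ has a $\vec{C}_t$-factorization if and only if $t|mn$, $t$ is even when $n=2$, and $(m,n,t) \not\in \{(1,4,4),(1,6,3),(1,6,6)\}$.
\end{customthm}

\begin{proof}
A $\vec{C}_t$-factor partitions the $mn$ vertices into sets of size $t$, and $K_{2[m]}^*$ has no odd cycles. So the first two conditions are necessary. The case $m=1$ is Theorem~\ref{thm:Kn}.

Assume that $m \ge 2$ and that the first two conditions hold, and let $g=\gcd(n,t)$. If $(n,t)=(6,3)$, then the factorization exists by Proposition~\ref{pro:B}. Otherwise, it exists by Theorem~\ref{thm:FS} whenever $g>1$ or $m$ is even.

It remains to consider $g=1$ with $m$ odd. Then $t|m$, so $t$ is odd and $n \ge 3$. Let $p$ be a prime divisor of $t$. The digraph $K_{n[p]}^*$ has a $\vec{C}_p$-factorization, by Theorem~\ref{thm:BWZ} if $p=3$, and by Proposition~\ref{pro:A} if $p \ge 5$. Lemma~\ref{lem:blow} with $s=t/p$ gives a $\vec{C}_t$-factorization of $K_{n[t]}^*$. A second application, with $s=m/t$, gives a $\vec{C}_t$-factorization of $K_{n[m]}^*$.
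\end{proof}

For Corollary~\ref{cor:lambda}, only the three exceptional triples need attention. Multiples of $K_n^*$ with $t \in \{3,4\}$ are the subject of the unpublished work \cite{AdaBry}, and we claim no novelty for these small cases. We include short proofs for completeness.

\bigskip

\noindent {\sc Proof of Corollary~\ref{cor:lambda}.} The first two conditions are necessary as before. Unless $(m,n,t)$ is one of the three exceptions in Theorem~\ref{thm:main}, we may take $\lambda$ copies of a factorization of $K_{n[m]}^*$. For the exceptions, note that factorizations for $\lambda_1$ and $\lambda_2$ combine to give one for $\lambda_1+\lambda_2$.

\medskip

{\sc Case 1:} $(m,n,t)=(1,4,4)$. The six directed 4-cycles of $K_4^*$ cover each arc twice, which settles all even $\lambda$. Conversely, fix a directed 3-cycle $T$ in $K_4^*$. Every directed 4-cycle contains either zero or two arcs of $T$. Hence $3\lambda$ must be even.

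\medskip

{\sc Case 2:} $(m,n,t)=(1,6,3)$. Fix a set $W$ of three vertices. Each of the $5\lambda$ factors contains either one or three arcs with both ends in $W$, and there are $6\lambda$ such arcs in total. Hence $\lambda$ must be even.

For $\lambda=2$, let the vertices be $1,\ldots,6$. For all $i<j<k$, take the directed cycle $i\,j\,k\,i$ if $i+j+k$ is even, and its reverse otherwise. If $u<v$, then the cycle on $\{u,v,w\}$ contains the arc $(u,v)$ exactly when $u+v+w+\varepsilon$ is even, where $\varepsilon=1$ if $u<w<v$, and $\varepsilon=0$ otherwise. As $w$ increases through the four other vertices, the parity of $w+\varepsilon$ alternates. So each of $(u,v)$ and $(v,u)$ is covered twice. Pairing the cycles on complementary triples gives a factorization.

\medskip

{\sc Case 3:} $(m,n,t)=(1,6,6)$. Theorem~\ref{thm:Kn} excludes $\lambda=1$, and it suffices to treat $\lambda=2$ and $\lambda=3$. Let the vertex set be $\ZZ_5 \cup \{\infty\}$. For $\lambda=2$, take the directed paths $0\,1\,4\,2\,3$ and $0\,4\,1\,3\,2$. For $\lambda=3$, take $0\,1\,2\,4\,3$, \ $0\,2\,4\,3\,1$, and $0\,3\,4\,2\,1$. In either case, the paths jointly contain $\lambda$ arcs of each nonzero difference. Close each path to a directed 6-cycle through $\infty$, and take all translates modulo 5. \hfill $\Box$

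\bigskip

This completes the solution of Problem~\ref{prob}. The corresponding problem for tables of different sizes remains open, even for $m=1$.

\end{document}
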